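# The computation–communication tradeoff with quasi-polynomially many files

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Maddah-Ali, Yu and Avestimehr proved that MapReduce on $K$ nodes with computation load $r$ has optimal communication load $\frac1r(1-\frac rK)$. Their scheme needs $\binom Kr$ input files, and the later near-optimal schemes still need a number of files exponential in $r$. We show that the entire tradeoff curve can be achieved within a factor $1+\varepsilon$ with $\exp(\operatorname{polylog}K)$ files, using only XORs. When $r$ is proportional to $K$, $K^{O(\log\log K)}$ files suffice.

We prove two converses. For one-shot schemes with $r=K^\alpha$, $0<\alpha<1$, any constant-factor approximation needs $K^{\Omega(\log K)}$ files. For arbitrary codes, the least number of files that attains the optimum exactly is $\binom{K-1}{r-1}$.

## 1. Introduction

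### 1.1 The model

We use the model of [1]. There are $K$ nodes, $N$ files and $Q$ output functions. Each function is reduced by one node, and each node reduces $Q/K$ functions. Bundling the functions of each node lets us assume $Q=K$.

File $f$ is mapped by a nonempty set $A_f\subseteq[K]$ of nodes. These nodes learn the $T$-bit intermediate values $v_{1,f},\dots,v_{K,f}$, which may be arbitrary. Each node then broadcasts a function of the values it knows, and node $k$ must recover $v_{k,1},\dots,v_{k,N}$.

The *computation load* is $\frac1N\sum_f|A_f|$. The *communication load* $L$ is the number of broadcast bits divided by $KNT$. We drop the convention $N\ge K$ of [1]. Logarithms are natural.

A scheme is *one-shot* if it has the following form. The intermediate values are cut into packets of a common length, every transmission is one packet long, and each needed packet is decoded from one transmission together with the receiver's local values. Packets may be single bits, and encoders may be nonlinear. The scheme of [1, Theorem 1] is one-shot, as are the schemes built from placement delivery arrays [3].

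The main theorem of [1] states that, for sufficiently large $N$ and $T$, the optimal load is
$$L^*(r)=\frac1r\Big(1-\frac rK\Big),\qquad r=1,\dots,K,$$
with linear interpolation between integers. This value is tight. We strengthen the theorem in its requirement on $N$. The scheme of [1] uses $N=\binom Kr$, and the cost of this combinatorial growth already limits the experiments in [1] to $r\le5$.

### 1.2 Previous results

The number of files corresponds to the subpacketization in coded caching [2]. The best bounds I know of in the two literatures are as follows; see [7, 12] for recent overviews.

* **Optimal load.** Zhang, Caire and Ji [7] reduce the subpacketization of the equivalent device-to-device scheme by constant factors, and by a factor $\Theta(K)$ for certain $r$ close to $K$.
* **Nearly optimal load.** When $r\ge2$ divides $K$, load $\frac r{r-1}L^*(r)$ is achievable with $(K/r)^{r-1}$ files. See [3, 4] for caching, and [5] and the related scheme [6] for computing.
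* **Larger losses.** Shangguan, Zhang and Ge [8] obtain size $\exp(O(K^{1/b}))$ for each fixed $b\ge2$, at certain constant memory ratios, with a constant-factor loss. Quasi-polynomial [9] and linear [10, 11, 12] sizes are also known. At a fixed ratio $r/K\in(0,1)$, those schemes lose an unbounded factor.
* **Lower bounds.** Regular placement delivery arrays with exactly optimal gain need binomial size [3]. Linear size is impossible for arrays with constant rate and constant memory ratio [8]. There are also bounds for random placements [13] and a bound based on orderings of the users [14].

There is also relevant work outside these literatures. Fischer et al. [15] and Goel, Kapralov and Khanna [16] use nearly orthogonal vectors to build $n$-vertex graphs with $n^{\Omega(1/\log\log n)}$ induced matchings of linear size; see also [17]. Reading each matching of [16] as a node gives our upper bound in the special case $r\approx K/2$, though I have not seen this noted.

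Our construction borrows their use of nearly orthogonal directions. It replaces their periodic layers by Gaussian tails. This makes the dimension polylogarithmic in $K/r$, which is what allows us to cover the whole curve.

### 1.3 New results

**Theorem 1 (near-optimal load with few files).** There is an absolute constant $C$ with the following property. Let $K\ge2$, let $r\in[1,K-1]$ be real, and let $0<\theta\le1+\log r$. Put
$$\Lambda=\log\frac Kr+\theta+\log\Big(e+\frac1\theta\Big),\qquad \Gamma=\log r+\log\Big(e+\frac1\theta\Big),$$
$$\Psi=\Big(\frac\Lambda\theta\Big)^2\,\Gamma\,\log\Big(e+\frac{\log K}\theta\Big).$$
For every $N\ge e^{C\Psi}$ and every $T\ge1$, there is a one-shot scheme with computation load at most $r$ and
$$L\le e^\theta L^*(r).$$
Every transmission is an XOR of whole intermediate values. If $K$ divides $N$, all nodes can be made to map equally many files and send equally many bits.

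In particular, $\theta=1/\log K$ gives load $(1+o(1))L^*(r)$ with $\exp(\operatorname{polylog}K)$ files, uniformly in $r$.

**Theorem 2 (converse for one-shot schemes).** Let $1\le g\le r<K$. Suppose a one-shot scheme has computation load at most $r$ and $L\le\frac1g(1-\frac rK)$. Then $N\ge g$. If also $2r+1\le K$, then
$$\log N\ge\frac{\lambda^2}{4D}-\frac D4,\qquad\text{where}\quad \lambda=\log\frac{K-r}{r+1},\quad D=\log\frac{r+1}g+\frac{\log K}g .$$

**Theorem 3 (exact optimality, arbitrary codes).** Let $1\le r\le K-1$ be an integer. Fix a placement with computation load $r$, and let $N_A$ be the number of files with $A_f=A$. The infimum of $L$ over all $T$ and all codes equals $L^*(r)$ if and only if every $A_f$ has size $r$ and
$$r\,N_{S\setminus k}\le\sum_{j\in S}N_{S\setminus j}\qquad\text{whenever } |S|=r+1,\ k\in S. \tag{1}$$
In that case the infimum is attained. The least $N$ for which such a placement exists is $\binom{K-1}{r-1}$.

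To compare Theorems 1 and 2, let $N_\rho(K,r)$ be the least number of files in a one-shot scheme with computation load at most $r$ and $L\le\rho L^*(r)$.

**Corollary 4.** Let $K$ be large, let $r\le K-1$ be an integer, and put $\ell=\log(eK/r)$.

(a) For fixed $\rho>1$ and $r\ge\log K$,
$$\Omega(\ell^2+\log r)\le\log N_\rho(K,r)\le O(\ell^2\log r\,\log\log K).$$
The upper bound holds for all $r\ge2$.

(b) For fixed $0<\beta<1$, $\rho=r^\beta$ and $r^{1-\beta}\ge\log K$,
$$\Omega\Big(\frac{\log^2K}{\log r}\Big)\le\log N_\rho(K,r)\le O\Big(\frac{\log^2K}{\log r}\,\log\frac{e\log K}{\log r}\Big).$$

The table shows $\log N$ for load $(1+\varepsilon)L^*(r)$, with $\varepsilon>0$, $\mu,\alpha\in(0,1)$ and $c>1$ fixed.

| $r$ | Schemes of [1, 5, 6] | Theorem 1 | One-shot lower bound |
|---|---|---|---|
| $\mu K$ | $\Theta(K)$ | $O(\log K\log\log K)$ | $\Omega(\log K)$ |
| $K^\alpha$ | $\Theta(K^\alpha\log K)$ | $O(\log^3K\log\log K)$ | $\Omega(\log^2K)$ |
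| $\log^cK$ | $\Theta(\log^{c+1}K)$ | $O(\log^2K(\log\log K)^2)$ | $\Omega(\log^2K)$ |

## 2. Arrays and fractional designs

We first consider $n$ receivers and one sender who knows everything.

Given a finite indexed family of sets $A_\tau\subseteq[n]$, possibly empty, a *demand* is a pair $(k,\tau)$ with $k\notin A_\tau$. A *clique* is a nonempty set of demands in which any two distinct members $(k,\tau)$ and $(j,\tau')$ satisfy $j\in A_\tau$ and $k\in A_{\tau'}$. One XOR serves all the demands in a clique, since each receiver knows every summand but its own.

An *array of size $N$* consists of sets $A_1,\dots,A_N$ and a partition of their demands into cliques. Its *memory* is $\max_k|\{f:k\in A_f\}|/N$. Its *rate* is the number of cliques divided by $N$. This is a placement delivery array [3], except that receivers may store different amounts.

A *fractional design with $M$ types* consists of $M$ sets $A_\tau$, a probability distribution $(w_\tau)$, and clique weights $\nu_c\ge0$ such that
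$$\sum_{c\ni(k,\tau)}\nu_c\ge w_\tau\qquad\text{for every demand }(k,\tau). \tag{2}$$
Its memory is $\max_k\sum_{\tau:k\in A_\tau}w_\tau$, and its rate is $\sum_c\nu_c$.

**Lemma 5.** A fractional design with $M$ types, memory at most $\mu$ and rate at most $R$ yields, for every $N$, an array of size $N$ with memory at most $\mu$ and rate at most $R+2nM/N$.

*Proof.* Minimize $\sum_c\nu_c$ subject to (2) and $\nu\ge0$. There are at most $nM$ constraints in (2), so a basic optimal solution has at most $nM$ nonzero weights. Use these weights.

Create $\lfloor Nw_\tau\rfloor$ files of type $\tau$, each with set $A_\tau$. Give the remaining files, fewer than $M$, the empty set, and serve their demands by at most $nM$ singleton cliques. The memory is at most $\mu$.

Take $\lceil N\nu_c\rceil$ copies of each clique $c$, at most $RN+nM$ copies in all. By (2), each demand $(k,\tau)$ occurs in at least $Nw_\tau$ copies. Assign the demands $(k,f)$ with $f$ of type $\tau$ injectively to these occurrences, and delete the unused occurrences. Every nonempty copy is now a clique of the array. ∎

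## 3. The Gaussian design

Files will be points of $\mathbb R^m$, and receiver $k$ will store roughly a half-space in a direction $u_k$. A transmission is indexed by a point $y$ and serves the receivers whose half-spaces contain $y$ with some margin. Receiver $k$ gets a file obtained by moving $y$ along $u_k$ until it has left the $k$-th half-space. Because the directions are nearly orthogonal, the moved point stays in the half-spaces of the other receivers being served.

**Proposition 6.** Let $n\ge1$, $0<\mu<1$ and $\sigma>0$. Define
$$p=e^{-3\sigma}\mu,\qquad \zeta=\tfrac12\min(\sigma,1)^2p,\qquad B=\sqrt{8\log(1/\zeta)},$$
$$\delta=\frac\sigma{2B},\qquad \eta=\frac{\delta}{2B},\qquad m=\Big\lceil\frac8{\eta^2}\Big(1+\sigma+\log\Big(1+\frac{(n\mu)^2}\sigma\Big)\Big)\Big\rceil .$$
There is a fractional design with memory at most $\mu$, rate at most $e^{7\sigma}\frac{1-\mu}\mu$, and at most $1+(1+8\sqrt m/\delta)^m$ types.

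*Proof.* The definitions give $B^2\ge\max(24\sigma,5)$. Hence
$$2\delta\le B/24,\qquad \eta\le1/96,\qquad m\eta\ge8B^2,\qquad m\ge\max(8,B^2). \tag{3}$$

Let $\gamma$ and $\gamma_m$ be the standard Gaussian measures on $\mathbb R$ and $\mathbb R^m$. We use the bound $\gamma\{|z|>s\}\le e^{-s^2/2}$ for $s\ge0$.

Since $p+\zeta\le(1+\sigma)p<1$, we have $\gamma[-B,B]\ge1-\zeta>p$. Choose $a\in(-B,B)$ so that $I_1=[a,B]$ has measure $p$. Put $I_0=[-B,a)$ and $q=\gamma(I_0)>0$.

**Step 1: the directions.** Given unit vectors $u_1,\dots,u_n\in\mathbb R^m$, define
$$S(y)=\{k:\langle y,u_k\rangle\in I_1\}.$$
Call a pair $\{j,k\}$ *bad* if $|\langle u_j,u_k\rangle|>\eta$. Let $\chi(y)$ be the number of bad pairs inside $S(y)$. We claim that the vectors can be chosen so that
$$\mathbb E_{y\sim\gamma_m}\chi(y)\le\sigma. \tag{4}$$

Choose them independently and uniformly on the unit sphere. For $j\ne k$, the inner product $\xi=\langle u_j,u_k\rangle$ has density $c_m(1-\xi^2)^{(m-3)/2}$ on $(-1,1)$, with $c_m\le\sqrt{m/2\pi}$.

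Given the vectors, $\langle y,u_j\rangle$ and $\langle y,u_k\rangle$ are jointly Gaussian with unit variances and correlation $\xi$. At a point $(s,t)\in[-B,B]^2$, the ratio of their joint density to the product of their densities is
$$(1-\xi^2)^{-1/2}\exp\Big(\frac{2\xi st-\xi^2(s^2+t^2)}{2(1-\xi^2)}\Big)\le(1-\xi^2)^{-1/2}e^{|\xi|B^2},$$
where we used $2\xi st\le|\xi|(s^2+t^2)$. So the probability that $\{j,k\}$ is bad and lies in $S(y)$ is at most
$$p^2\sqrt{\frac m{2\pi}}\int_{|\xi|>\eta}e^{-(m-4)\xi^2/2+|\xi|B^2}\,d\xi .$$
By (3), $(m-4)/2\ge m/4$, and $|\xi|B^2\le m\xi^2/8$ when $|\xi|>\eta$. The probability is therefore at most
$$p^2\sqrt{\frac m{2\pi}}\int_{|\xi|>\eta}e^{-m\xi^2/8}\,d\xi\le2p^2e^{-m\eta^2/8}.$$
The sum over all pairs is at most $(n\mu)^2e^{-m\eta^2/8}\le\sigma$. Hence some choice of vectors satisfies (4), and we fix it.

**Step 2: the types.** The ball of radius $2\sqrt m$ about the origin has a $\delta/2$-net with at most $(1+8\sqrt m/\delta)^m$ points, by the usual volume bound. Partition the ball into at most that many Borel cells of diameter at most $\delta$.

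The types are these cells and one *exterior* type, the complement of the ball. Write $\tau(x)$ for the type containing $x$, and put $w_\tau=\gamma_m(\tau)$.

For the exterior type, set $A_\tau=[n]$. For a cell $\tau$, put $k\in A_\tau$ if and only if some $x\in\tau$ satisfies $\langle x,u_k\rangle\ge a-\delta$ or $\langle x,u_k\rangle<-B$. Then, for every $x\in\mathbb R^m$,
$$\langle x,u_k\rangle\ge a-\delta\ \Longrightarrow\ k\in A_{\tau(x)}, \tag{5}$$
$$k\notin A_{\tau(x)}\ \Longrightarrow\ \langle x,u_k\rangle\in I_0. \tag{6}$$

**Step 3: the memory.** Let $\mu_k=\gamma_m\{x:k\in A_{\tau(x)}\}$. We show that
$$\mu_k\le e^{-\sigma}\mu\qquad\text{and}\qquad q\le e^{3\sigma}(1-\mu_k). \tag{7}$$

Fix $k$. Call $x$ *typical* if $\|x\|\le2\sqrt m$ and $|\langle x,u_k\rangle|\le B/2$. Since $\mathbb Ee^{\|x\|^2/4}=2^{m/2}$, the first condition fails with probability at most $2^{m/2}e^{-m}\le e^{-m/2}\le\zeta$. The second fails with probability at most $e^{-B^2/8}=\zeta$.

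Suppose $x$ is typical and $k\in A_{\tau(x)}$. The cell of $x$ has diameter at most $\delta$, so none of its points has projection below $-B$. Some point of the cell thus has projection at least $a-\delta$, which gives $\langle x,u_k\rangle\ge a-2\delta$. Also $\langle x,u_k\rangle\le B/2\le B-2\delta$. So $\langle x,u_k\rangle$ lies in the translate $I_1-2\delta$, and not in $I_0-2\delta$.

For $|z|\le B$, the Gaussian density at $z-2\delta$ divided by the density at $z$ is $e^{2\delta z-2\delta^2}\in[e^{-2\sigma},e^\sigma]$. Consequently
$$\mu_k\le e^\sigma p+2\zeta,\qquad 1-\mu_k\ge e^{-2\sigma}q-2\zeta .$$

Since $2\zeta\le\sigma p$, the first inequality gives $\mu_k\le e^{2\sigma}p=e^{-\sigma}\mu$. It follows that $1-\mu_k\ge1-e^{-\sigma}\ge\sigma e^{-\sigma}\ge\sigma p$, and so $2\zeta\le\sigma^2p\le\sigma(1-\mu_k)$. The second inequality now gives $q\le e^{2\sigma}(1+\sigma)(1-\mu_k)$. This proves (7).

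**Step 4: the cliques.** Draw $y\sim\gamma_m$. Independently, draw $z$ from $\gamma$ conditioned on $I_0$. For $k\in S(y)$, put
$$x_k=y+(z-\langle y,u_k\rangle)u_k ,$$
and form the random set of demands
$$\mathcal D=\{(k,\tau(x_k)):k\in S(y),\ k\notin A_{\tau(x_k)}\}.$$

If $j,k\in S(y)$ are distinct and $\{j,k\}$ is not bad, then
$$\langle x_k,u_j\rangle\ge\langle y,u_j\rangle-2B\eta\ge a-\delta .$$
By (5), $j\in A_{\tau(x_k)}$, and symmetrically $k\in A_{\tau(x_j)}$.

For each bad pair of receivers occurring in $\mathcal D$, split off the demand of the smaller receiver as a singleton. What remains is empty or a clique. This partitions $\mathcal D$ into at most $1+\chi(y)$ cliques. Define
$$\nu_c=\frac qp\,\Pr[c\text{ is a part of this partition}].$$
By (4), $\sum_c\nu_c\le e^\sigma q/p$.

To verify (2), fix a demand $(k,\tau)$. The event $k\in S(y)$ has probability $p$. It is independent of $z$ and of the component of $y$ orthogonal to $u_k$. Given this event, $x_k$ therefore has law $\gamma_m$ conditioned on $\langle x,u_k\rangle\in I_0$. By (6), all of $\tau$ lies in that slab. Hence $\Pr[(k,\tau)\in\mathcal D]=p\,w_\tau/q$, and (2) holds with equality.

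**Step 5: the remaining memory.** Let $\mu_*=\max_k\mu_k$ and $\kappa=(1-\mu)/(1-\mu_*)$. By (7), $\kappa\le1$. Multiply all the weights $w_\tau$ and $\nu_c$ by $\kappa$, and add weight $1-\kappa$ to the exterior type. That type has no demands, so (2) still holds.

Receiver $k$ now has memory $1-\kappa(1-\mu_k)\le\mu$. By (7), the rate is at most
$$\kappa e^\sigma\frac qp\le e^{4\sigma}\frac{1-\mu}p=e^{7\sigma}\frac{1-\mu}\mu .\qquad∎$$

## 4. Proof of Theorem 1

Put $n=K-1$, $\mu=(r-1)/(K-1)$ and $\sigma=\theta/9$. All implied constants in this section are absolute. Since $\Lambda,\Gamma\ge\max(1,\theta)$,
$$\Psi\ge\max(\Lambda/\theta,\ \Lambda,\ \Gamma). \tag{8}$$

We first find a fractional design on $n$ receivers, with $M$ types, such that
$$\text{memory}\le\mu,\qquad\text{rate}\le e^{8\sigma}KL^*(r),\qquad\log M=O(\Psi). \tag{9}$$

**Case $r<2+1/\sigma$.** Use the design of Maddah-Ali and Niesen [2]. For an integer $t$, its types are the $t$-subsets of $[n]$, and its cliques are $\{(k,S\setminus k):k\in S\}$ for $|S|=t+1$. All weights equal $1/\binom nt$. The memory is $t/n$ and the rate is $\frac{n-t}{t+1}=KL^*(t+1)$.

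A mixture of the designs for $t=\lfloor r\rfloor-1$ and $t=\lfloor r\rfloor$ has memory $\mu$ and rate $KL^*(r)$. It has $M=\binom K{\lfloor r\rfloor}\le(eK/r)^r$ types. Thus $\log M\le(2+9/\theta)\Lambda=O(\Psi)$ by (8).

**Case $r\ge2+1/\sigma$.** Use Proposition 6. We have $r/(r-1)\le e^\sigma$, and $KL^*(r)\ge(K-r)/r$ by convexity. So the rate is at most
$$e^{7\sigma}\frac{K-r}{r-1}\le e^{8\sigma}KL^*(r).$$

Since $\mu\ge r/(2K)$, we have $B^2=O(\Lambda)$. Using $n\mu\le r$ and $\theta\le\Gamma$, we obtain
$$m=O\big((\Lambda/\theta)^2\,\Gamma\big),\qquad m/\delta^2=O\big((\Lambda/\theta)^3\,\Gamma/\theta\big).$$
Both $\Lambda/\theta$ and $\Gamma/\theta$ are $O\big((e+\theta^{-1}\log K)^2\big)$. Hence $\log M=O\big(m\log(e+\theta^{-1}\log K)\big)=O(\Psi)$. This proves (9).

**Rounding.** Since $r\le K-1$, we have $KL^*(r)\ge1/K$. For every $N\ge N_1:=2K^2M/\sigma$, Lemma 5 gives an array of size $N$ with memory at most $\mu$ and rate at most
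$$(e^{8\sigma}+\sigma)KL^*(r)\le e^\theta KL^*(r).$$
By (8), (9) and $\log K\le\Lambda+\Gamma$, we have $\log(KN_1)=O(\Psi)$. Choose $C$ so that $e^{C\Psi}\ge KN_1$.

**The computing scheme.** Node $K$ maps every file and acts as the sender, like the helper nodes of [18]. Each node $k<K$ maps the files that the array assigns to receiver $k$. The computation load is at most $1+n\mu=r$.

For each clique $c$, node $K$ broadcasts $\bigoplus_{(k,f)\in c}v_{k,f}$. Every other node recovers each missing value from one broadcast, and node $K$ needs nothing. The communication load is the rate of the array divided by $K$, which is at most $e^\theta L^*(r)$.

If $K$ divides $N$, split the files into $K$ blocks of size $N/K\ge N_1$. Use the same array on every block, shifting the node labels cyclically from one block to the next. Each node then plays each role once. All nodes map equally many files and send equally many bits, and both load bounds are preserved. ∎

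**Consequence for coded caching.** The same array gives a shared-link caching scheme. Cut every library file into $N$ packets, let user $k$ cache packet $f$ of every file when $k\in A_f$, and send one XOR of requested packets per clique. The quantity $KL^*(r)$ is the Maddah-Ali–Niesen rate for $n$ users and memory ratio $\mu$. So for fixed $\mu\in(0,1)$ and $\varepsilon>0$, that rate is achievable within a factor $1+\varepsilon$ with subpacketization $n^{O(\log\log n)}$.

## 5. Proofs of Theorem 2 and Corollary 4

The proof of Theorem 2 is an entropy argument in the spirit of the Kruskal–Katona theorem. Take the intermediate values independent and uniform, and let $Z_k$ denote the values computed by node $k$. Assign each needed packet to one transmission from which it is decoded.

**Structure of a transmission.** Let distinct packets $P$ and $P'$, needed by nodes $k$ and $j$, be assigned to the same transmission $X$. The packet $P$ is independent of $Z_k$, is determined by $(X,Z_k)$, and is as long as $X$. Therefore $H(X\mid P,Z_k)=0$.

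It follows that $(P,Z_k,Z_j)$ determines $P'$. If $k$ had not mapped the file of $P'$, then $P'$ would be independent of this triple. So $k$ has mapped the file of $P'$, and symmetrically $j$ has mapped the file of $P$. In particular, the packets assigned to one transmission have distinct receivers and come from distinct files.

**A random packet.** From now on we consider only the labels of packets. Choose a needed packet $U$ uniformly at random. Let $F$ be its file and $J_0$ its receiver. Let $S$ be the set of receivers of the packets assigned to the same transmission as $U$. Then
$$J_0\notin A_F,\qquad S\setminus J_0\subseteq A_F, \tag{10}$$
and $J_0$ is uniform on $S$ given $S$.

Let $r'\le r$ be the actual computation load. The needed packets contain $N(K-r')T$ bits, and at most $N(K-r)T/g$ bits are sent. Hence
$$\mathbb E\frac1{|S|}=\frac{\text{number of transmissions used}}{\text{number of needed packets}}\le\frac1g . \tag{11}$$
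Some transmission therefore serves at least $g$ distinct files, which proves $N\ge g$.

We have $\Pr[F=f]=(K-|A_f|)/(N(K-r'))$. Given $F$, the node $J_0$ is uniform outside $A_F$. Jensen's inequality, applied to the concave function $x(K-x)$ and to the convex function $x\log x$, gives
$$\mathbb E|A_F|\le r,\qquad H(J_0\mid F)=\mathbb E\log(K-|A_F|)\ge\log(K-r). \tag{12}$$

**Sampling more receivers.** Fix an integer $t\ge1$. Given $U$, draw $J_1,\dots,J_t$ independently and uniformly from $S$. Given $S$, the variables $J_0,\dots,J_t$ are independent and identically distributed, so they are exchangeable. Put
$$h=H(J_0\mid J_1,\dots,J_t).$$
We bound $h$ from both sides.

By exchangeability, and because conditioning reduces entropy, $H(J_i\mid J_0,\dots,J_{i-1})\ge h$ for $1\le i\le t$. By (10), each $J_i$ lies in $A_F\cup\{J_0\}$. With (12), this gives
$$th\le H(J_1,\dots,J_t\mid J_0)\le H(F)+t\,\mathbb E\log(|A_F|+1)\le\log N+t\log(r+1). \tag{13}$$

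For the other direction, $U$ determines $F$, $J_0$ and $S$, so
$$I(J_0;J_1,\dots,J_t\mid F)\le I(U;J_1,\dots,J_t\mid F)\le t\big(H(J_1\mid F)-\mathbb E\log|S|\big). \tag{14}$$

Define $\pi_f(j)=\frac1{|A_f|+1}$ for $j\in A_f$, and $\pi_f(j)=\frac1{K(|A_f|+1)}$ for $j\notin A_f$. The total mass of $\pi_f$ is at most 1. By (10) and (11), $\Pr[J_1\notin A_F]=\Pr[J_1=J_0]\le1/g$. Gibbs' inequality gives
$$H(J_1\mid F)\le\mathbb E\log\frac1{\pi_F(J_1)}\le\log(r+1)+\frac{\log K}g .$$

By (11) and Jensen's inequality, $\mathbb E\log|S|\ge\log g$. So the right side of (14) is at most $tD$. With (12), we obtain
$$h\ge H(J_0\mid F,J_1,\dots,J_t)\ge\log(K-r)-tD .$$

Substituting this into (13) gives
$$\log N\ge t(\lambda-tD)=\frac{\lambda^2}{4D}-D\Big(t-\frac\lambda{2D}\Big)^2,$$
which also holds for $t=0$. We have $D>0$, and $\lambda\ge0$ when $2r+1\le K$. Taking $t$ to be an integer nearest to $\lambda/(2D)$ proves Theorem 2. ∎

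**Proof of Corollary 4.** For the upper bounds, apply Theorem 1 with $\theta=\min(1,\log\rho)$ in (a), and with $\theta=\beta\log r$ in (b).

For the lower bounds, apply Theorem 2 with $g=r/\rho$. In both cases $\log N\ge\log g=\Omega(\log r)$, which suffices when $r>K/10$.

Suppose $r\le K/10$, so that $\lambda=\Omega(\ell)$. We have $D=O(1)$ in (a) and $D=O(\log r)$ in (b). In both cases $D=O(\log N)$, so Theorem 2 gives $\log N=\Omega(\ell^2/D)$. This proves (a). Part (b) follows because $\ell^2/\log r+\log r=\Theta(\log^2K/\log r)$. ∎

## 6. Proof of Theorem 3

### 6.1 Necessity

We track the slack in the inductive converse of [1, Section VI]. Take the intermediate values independent and uniform, and measure entropy in units of $T$ bits.

Let $X_k$ be the broadcast of node $k$, let $Z_k$ be the values it computes, and let $W_k=(v_{k,f})_f$. For nonempty $S\subseteq[K]$, write $X_S=(X_k)_{k\in S}$ and $Y_S=(Z_j,W_j)_{j\notin S}$. Define
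$$h(S)=H(X_S\mid Y_S),\qquad d(S)=|\{f:A_f\subseteq S\}|,\qquad h_0(S)=\sum_{f:A_f\subseteq S}\frac{|S|-|A_f|}{|A_f|}.$$

Let $|S|\ge2$ and $k\in S$. The variables $(Z_k,Y_S)$ determine the broadcasts of all nodes outside $S\setminus k$. Together with $X_{S\setminus k}$, they therefore determine $W_k$. Thus
$$\begin{aligned}h(S)-H(X_k\mid Y_S)&\ge H(X_{S\setminus k}\mid Z_k,Y_S)\\&=H(W_k\mid Z_k,Y_S)+H(X_{S\setminus k}\mid W_k,Z_k,Y_S)\\&=d(S\setminus k)+h(S\setminus k).\end{aligned} \tag{15}$$

Sum over $k\in S$ and use $\sum_kH(X_k\mid Y_S)\ge h(S)$ to get
$$(|S|-1)\,h(S)\ge\sum_{k\in S}\big(d(S\setminus k)+h(S\setminus k)\big).$$
The function $h_0$ satisfies this relation with equality: a file with $A_f\subseteq S$ contributes $(|S|-1)(|S|-|A_f|)/|A_f|$ to each side. So $\Delta=h-h_0$ satisfies
$$(|S|-1)\,\Delta(S)\ge\sum_{k\in S}\Delta(S\setminus k).$$

Since $\Delta\ge0$ on singletons, induction shows that $\Delta\ge0$ on all nonempty sets. The same inequality then gives $\Delta(S\setminus k)\le(|S|-1)\Delta(S)$, and hence
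$$\Delta(S)\le K!\,\Delta([K]). \tag{16}$$

By convexity of $1/x$,
$$KNL\ge h([K])=\Delta([K])+\sum_f\Big(\frac K{|A_f|}-1\Big)\ge\Delta([K])+KNL^*(r).$$

Suppose a sequence of codes for the fixed placement has $L\to L^*(r)$. Strict convexity forces $|A_f|=r$ for all $f$. Also $\Delta([K])\to0$. For $|S|=r+1$ and $k\in S$, (15) gives
$$N_{S\setminus k}=d(S\setminus k)\le h(S)=\frac1r\sum_{j\in S}N_{S\setminus j}+\Delta(S).$$
By (16), $\Delta(S)\to0$, which proves (1).

### 6.2 Sufficiency

Suppose all $|A_f|=r$ and (1) holds. Let $r$ divide $T$. For each $(r+1)$-set $S$ and each $i\in S$, put
$$x_i=\frac1r\sum_{j\in S}N_{S\setminus j}-N_{S\setminus i}\ \ge0 .$$
Then $\sum_{i\in S\setminus k}x_i=N_{S\setminus k}$ for each $k\in S$.

Node $k$ needs $N_{S\setminus k}T$ bits from the files with $A_f=S\setminus k$. Cut these bits into pieces labelled by $i\in S\setminus k$, where piece $i$ has $x_iT$ bits. Node $i$ knows all $r$ pieces labelled $i$ and broadcasts their XOR. Each other node of $S$ knows all of these pieces but its own, and so decodes its own.

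Doing this for every $S$ delivers each needed bit exactly once, and each broadcast bit delivers $r$ needed bits. So $L=L^*(r)$.

### 6.3 The least number of files

Take one file for each $r$-set containing node $K$. This placement satisfies (1) and has $\binom{K-1}{r-1}$ files.

Conversely, let a placement satisfy the conditions of the theorem, and put $\mathcal F=\{A:N_A>0\}$. By (1), no term of $\sum_{j\in S}N_{S\setminus j}$ exceeds a $1/r$ fraction of the sum. So every $(r+1)$-set contains either no member of $\mathcal F$ or at least $r$ members. Since $N\ge|\mathcal F|$, the following lemma finishes the proof.

**Lemma 7.** Let $1\le r\le K$, and let $\mathcal F$ be a nonempty family of $r$-subsets of $[K]$. Suppose every $(r+1)$-set that contains a member of $\mathcal F$ contains at least $r$ members. Then $|\mathcal F|\ge\binom{K-1}{r-1}$.

*Proof.* We use induction on $K$, by deletion and contraction as in counting the bases of a matroid. The cases $r=1$ and $r=K$ are trivial, so assume $2\le r\le K-1$. Put
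$$\mathcal F_0=\{A\in\mathcal F:K\notin A\},\qquad\mathcal F_1=\{A\setminus K:K\in A\in\mathcal F\}.$$

Suppose $\mathcal F_0$ is empty. If an $r$-set $R\subseteq[K-1]$ contains a member of $\mathcal F_1$, then the hypothesis applied to $R\cup\{K\}$ puts all $(r-1)$-subsets of $R$ in $\mathcal F_1$. So the nonempty family $\mathcal F_1$ is closed under exchanging one element. It therefore contains all $\binom{K-1}{r-1}$ subsets of $[K-1]$ of size $r-1$.

Suppose instead that $A\in\mathcal F_0$. Then $A\cup\{K\}$ contains at least $r\ge2$ members of $\mathcal F$, so $\mathcal F_1$ is also nonempty. The family $\mathcal F_0$ satisfies the hypothesis with parameters $(K-1,r)$. The family $\mathcal F_1$ satisfies it with parameters $(K-1,r-1)$, because an $(r+1)$-set containing $K$ has only one $r$-subset avoiding $K$. By induction,
$$|\mathcal F|\ge\binom{K-2}{r-1}+\binom{K-2}{r-2}=\binom{K-1}{r-1}.\qquad∎$$

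## 7. Limitations and open questions

Theorem 1 is an existence result with large constants, and it does not improve on known schemes at small $K$. Theorem 2 covers only one-shot schemes, whereas Theorem 3 covers all codes. We have not treated the cascaded model of [1, Theorem 2].

Three questions remain open for load $(1+\varepsilon)L^*(r)$.

1. Do polynomially many files suffice when $r=\Theta(K)$?
2. For $r=K^\alpha$, where between $\log^2K$ and $\log^3K\log\log K$ is the least value of $\log N$ for one-shot schemes?
3. Can codes that are not one-shot avoid the bound of Theorem 2?
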